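\documentclass[letterpaper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{change} \allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\OF}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}

\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}

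\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Siegel vectors for $\Sp_{2n}$ and cusp forms for $\Gamma_0(N)$}

\vspace{3ex}
\begin{minipage}{80ex}\small
{\sc Abstract.} For $n\geq5$ we prove that every tempered representation of a $p$-adic group $\Sp_{2n}$ contains an eigenvector for a Siegel congruence subgroup, with any character that the center permits. For generic representations, all $n$ and odd $p$, the minimal level is determined up to an absolute additive constant. As an application, we find the span of the rational translates of the cusp forms for the groups $\Gamma_0(N)$ in every even degree $n\geq6$ and every weight $k>n/2+1$. Both the bound $n\geq5$ and the bound on $k$ are sharp.
\end{minipage}
\end{center}

\section{Introduction}
Let $F$ be a non-archimedean local field of characteristic zero, and let $\pi$ be an irreducible, admissible representation of $\Sp_{2n}(F)$. By a \emph{Siegel vector} in $\pi$ we mean a non-zero vector on which some Siegel congruence subgroup $\Gamma_0(\p^m)$ acts by a character $\chi(\det A)$, where $A$ is the upper left block. These vectors are the local counterparts of Siegel modular forms for $\Gamma_0(N)$ with nebentypus. Much of the classical theory is written for such forms, for example the integral representation in \cite{AK} and the $p$-adic measures in \cite{BS}. For $n=1$ this is no loss of generality, since a conjugate of $\Gamma(N)$ contains $\Gamma_1(N^2)$, and the minimal level is known from \cite{Ca} and \cite{LR}. For $n>1$ the Levi subgroup of the Siegel parabolic is non-abelian and this argument breaks down. One is left with the problem of deciding which representations, local or automorphic, can be seen on $\Gamma_0(N)$, and at which level. The one evident necessary condition is $\pi(-1)=\chi(-1)^n$.

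Most earlier work on this problem concerns $\GSp_4$. The Siegel vectors of level $\p$ were determined in \cite{Sc}, and those of level $\p^2$ in \cite{RSY} (over $\Q_2$) and \cite{Co1}. All levels are treated in \cite{Co2} for the non-generic supercuspidal representations of depth zero. The newform theory of \cite{RS} allows arbitrary ramification, but it uses the paramodular groups, and non-generic tempered representations have no paramodular vectors. For $n\geq3$ we know of no general existence theorem for Siegel vectors in the literature.

In this paper we prove one. If $n\geq5$ and $\pi$ is tempered, then the evident necessary condition is \emph{sufficient} (Theorem \ref{tempered-thm}). There is no assumption on the depth, on genericity, or on the residual characteristic. If $\pi$ has vectors fixed by the principal congruence subgroup of level $\p^r$, and $\chi$ is trivial on $1+\p^r$, then one can take $m=O(r)$. For generic $\pi$ and odd residual characteristic we obtain, for every $n$, the bound $m\leq2r+3$. For minimal $r$ and tame $\chi$ it is complemented by $m\geq2r-1$ (Theorem \ref{generic-thm}). Thus the exponent $2$ in the passage from $\Gamma(N)$ to $\Gamma_1(N^2)$ persists in all degrees. The hypothesis $n\geq5$ in the tempered case cannot be weakened. For $n=3$ there are even supercuspidal representations without Siegel vectors for \emph{any} $\chi$ (Proposition \ref{small-prop}).

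The local arguments rest on the fact that $\Gamma_0(\p^{2s})$ is conjugate under $\GSp_{2n}$ to the product of $\GL_n(\OF)$ with the principal congruence subgroup of level $\p^s$. Groups of this shape, built on a symmetric subgroup, were used in \cite{PS} to define newforms in certain induced representations of $\mathrm{GU}(2,2)$. Our task is to find a vector whose average over a maximal compact subgroup of $\GL_n(F)$ is non-zero. We take a vector concentrated near one non-degenerate Fourier coefficient $T$, and average over the stabilizer of a very skew lattice. The only possible cancellation then comes from the $2^n$ sign changes of an orthogonal basis for $T$. For isotropic $T$ it can be avoided by a good choice of basis, unless $\OO(T)$ acts on the twisted Jacquet module through an abelian quotient.

In the last part of the paper we show that, for a holomorphic cusp form, this exceptional behaviour occurs at all primes or at none. Hence, for $n\geq5$, a cuspidal representation that is tempered at a single prime contains forms for $\Gamma_0(N)$ with every nebentypus permitted by the center (Theorem \ref{oneprime-thm}). Our main global result, Theorem \ref{global-thm}, needs no temperedness, and it does not use the endoscopic classification. For even $n\geq6$ and $k>n/2+1$, it says that the rational translates of the spaces $S_k(\Gamma_0(N),\chi)$ span exactly the cusp forms on which the center of each $\Sp_{2n}(\Q_p)$ acts trivially. This is false for $k=n/2+1$ (Proposition \ref{sharp-prop}). For odd $n\geq5$ we show that a representation can be missed only if its Fourier--Jacobi expansions are made of dihedral elliptic forms. We do not decide which of these dihedral representations are missed, and we do not classify the exceptions for $n\leq4$.

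Sect.\ \ref{setup-sec} fixes notation and collects standard facts. Sect.\ \ref{local-sec} contains the local theory, and Sect.\ \ref{global-sec} the application to Siegel modular forms.

\section{General setup}\label{setup-sec}
Let $F$ be a non-archimedean local field of characteristic zero, with ring of integers $\OF$, maximal ideal $\p=\varpi\OF$, and residue field $\FF$ of order $q$. We fix a character $\psi$ of $F$ with conductor $\OF$. For a matrix $g$, let $\|g\|$ be the largest absolute value of its entries.

\subsection{The Siegel congruence subgroups}
Let $G=\Sp_{2n}(F)$, defined by the form $\mat{}{1_n}{-1_n}{}$. Let $K=\Sp_{2n}(\OF)$, and let $K(r)$, $r\geq1$, be its principal congruence subgroup of level $\p^r$. Write $S$ for the space of symmetric $n\times n$ matrices over $F$, and $S(\OF)$ for the integral ones. The Siegel parabolic subgroup is $P=MU$, where $U$ consists of the matrices $u(X)=\mat{1}{X}{}{1}$ with $X\in S$. We identify $M$ with $\GL_n(F)$ via $g\mapsto\diag(g,\,^tg^{-1})$, and we put $M_j=M\cap K(j)$. For $m\geq1$ let
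$$
 \Gamma_0(\p^m)=\Big\{\mat{A}{B}{C}{D}\in K:\ C\equiv0\bmod\p^m\Big\}.
$$
Let $\chi$ be a character of $\OF^\times$, and let $a(\chi)$ be the least positive integer $a$ such that $\chi$ is trivial on $1+\p^a$. Let $(\pi,V)$ be an irreducible, admissible representation of $G$. A \emph{Siegel vector} of character $\chi$ and level $m\geq a(\chi)$ is a non-zero vector on which $\Gamma_0(\p^m)$ acts by $\chi(\det A)$. We denote by $m(\pi,\chi)$ the least level of such a vector, and set $m(\pi,\chi)=\infty$ if there is none. We call $\chi$ \emph{compatible} with $\pi$ if
\begin{equation}\label{compatible-eq}
 \pi(-1)=\chi(-1)^n.
\end{equation}
This is necessary for $m(\pi,\chi)<\infty$.

Two elementary remarks will be used repeatedly. First, $\Gamma_0(\p^m)=P(\OF)K(m)$, so a non-zero vector on which $P(\OF)$ acts by $\chi(\det A)$ is a Siegel vector of level $m\geq a(\chi)$ as soon as it is fixed by $K(m)$. Second, if $v$ is fixed by $K(s)$ and $g\in G$ has $\|g\|\leq q^j$, then $\pi(g)v$ is fixed by $K(s+2j)$.

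\subsection{Local Fourier coefficients}\label{fourier-sec}
For $T\in S$ let $\psi_T(u(X))=\psi(\tr(TX))$. Let $V_T$ be the largest quotient of $V$ on which $U$ acts by $\psi_T$, and let $v_T$ be the image of $v\in V$. Write $T[g]=\,^tgTg$. Each $g\in M$ induces an isomorphism $V_{T[g]}\to V_T$, $w\mapsto g\cdot w$, such that
\begin{equation}\label{transport-eq}
 (\pi(g)v)_T=g\cdot v_{T[g]}.
\end{equation}
In particular, the orthogonal group $H_T=\{g\in M:T[g]=T\}$ acts on $V_T$ by a smooth representation $\sigma_T$.

By Fourier transform on $U$, the space $V$ is the space of compactly supported sections of a sheaf on $S$ with stalks $V_T$; see \cite[1.14]{BZ}. Thus $v$ is determined by the $v_T$. For each compact open $\Omega\subset S$ there is a projection $e_\Omega$ of $V$ such that $(e_\Omega v)_T$ equals $v_T$ for $T\in\Omega$ and is zero otherwise. If $\Omega$ is a coset $T+\mathcal L$ of a lattice, then $e_\Omega$ is the average of $\psi_T(u)^{-1}\pi(u)$ over the dual lattice. If $\pi$ is unitary, then the $e_\Omega$ are orthogonal projections, and $\|e_\Omega v\|^2$ is an additive function of $\Omega$.

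Suppose that $T$ is non-degenerate. By Hensel's lemma there is a constant $c_T$ such that
\begin{equation}\label{hensel-eq}
 T+\p^{c+c_T}S(\OF)\subset T[M_c]\qquad\text{for all }c\geq c_T.
\end{equation}
In particular, the sets $T[M_c]$ are compact and open. Given $w\in V_T$, choose a preimage in $V$ and a group $M_c$ fixing it, and apply $e_{T[M_c]}$. We obtain a vector $v$ with
\begin{equation}\label{flat-eq}
 v_T=w,\qquad v\text{ is fixed by }M_c,\qquad v_{T'}=0\text{ for }T'\notin T[M_c].
\end{equation}

\subsection{Orthogonal groups}
Let $n\geq3$, and let $T$ be non-degenerate and isotropic. Isotropy is automatic for $n\geq5$. The spinor norm $\sn:H_T\to F^\times/F^{\times2}$ takes the reflection in a vector $x$ to $T[x]$. Let $H_T^+$ be its kernel on $\SO(T)$. This is the image of $\Spin(T)(F)$, and it has finite index in $H_T$. By a classical theorem of Eichler, $H_T^+$ is generated by the unipotent radicals of the stabilizers of the isotropic lines. Each element of such a radical can be conjugated arbitrarily close to $1$. Hence every element of $H_T^+$ is a finite product of conjugates of elements of any given open subgroup of $H_T$.

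\section{Local theory}\label{local-sec}
Throughout this section, implied constants may depend on $n$, on $F$, and on matrices that are declared to be fixed. They never depend on $\pi$, on $\chi$, or on the vectors involved.

\subsection{A criterion for the existence of Siegel vectors}
Let $E=\{\diag(\pm1,\ldots,\pm1)\}\subset M$. If $T$ is diagonal, then $E\subset H_T$. We show first that an eigenvector for $E$ in $V_T$ gives rise to a Siegel vector, and then that such eigenvectors nearly always exist.

\begin{lemma}\label{skew-lemma}
 Fix a non-degenerate diagonal $T$. Let $s\geq a(\chi)$, and let $v\in V$ be fixed by $K(s)$. Assume that $v_T\neq0$, and that $E$ acts on $v_T$ by $\chi\circ\det$. Then $m(\pi,\chi)=O(s)$.
\end{lemma}
{\bf Proof.} For $j\geq1$ put $t=\diag(\varpi^j,\varpi^{2j},\ldots,\varpi^{nj})$ and $L=t\,\GL_n(\OF)\,t^{-1}$. The entries below the diagonal of an element of $L$ lie in $\p^j$. Let $h\in H_T\cap L$. Then $T^{-1}\,^thT=h^{-1}$ lies in $L$, so the entries of $h$ above the diagonal lie in $\p^{j-O(1)}$. Now $T[h]=T$ shows that each diagonal entry is congruent to $\pm1$ modulo $\p^{j-O(1)}$. We can therefore choose $j=s+O(1)$ such that
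$$
 H_T\cap L\subset EM_s\qquad\text{and}\qquad T[t]\in S(\OF).
$$
Choose $c=O(s)$ with $c\geq c_T$ and $M_c\subset M_s\cap L$. Put $\Omega=T+\p^{c+c_T}S(\OF)$, and define
$$
 v'=\int\limits_L\chi(\det g)^{-1}\pi(g)e_\Omega v\,dg.
$$
We compute $v'_T$. By (\ref{transport-eq}), only those $g$ with $T[g]\in\Omega$ contribute. By (\ref{hensel-eq}), such a $g$ lies in $H_TM_c\cap L=(H_T\cap L)M_c\subset EM_s$. Its contribution is therefore
$$
 \chi(\det g)^{-1}\,g\cdot v_{T[g]}=\chi(\det g)^{-1}(\pi(g)v)_T=v_T.
$$
These $g$ form a neighborhood of $1$. Hence $v'_T$ is a positive multiple of $v_T$, and $v'\neq0$.

Since $T'[t]$ is integral for all $T'\in\Omega$, the vector $e_\Omega v$ is fixed by $tU(\OF)t^{-1}$. This group is normalized by $L$, so it also fixes $v'$. Thus $P(\OF)$ acts on $\pi(t)^{-1}v'$ by $\chi(\det A)$. Finally, $\pi(t)^{-1}v'$ is a linear combination of vectors $\pi(g)v$ with $g\in G$ and $\|g\|\leq q^{O(s)}$. It is therefore fixed by $K(m)$ for some $m=O(s)$.\qed

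\begin{lemma}\label{frame-lemma}
 Let $n\geq2$, fix a non-degenerate diagonal $T$, and put $H=H_T$. There are an open subgroup $H^\circ$ and a compact subset $\mathcal C$ of $H$ with the following property. Let $\varepsilon$ be a character of $E$, let $\sigma$ be a smooth representation of $H$ with $\sigma(-1)=\varepsilon(-1)$, and let $w$ be a vector not fixed by $H^\circ$. Then the span of $\sigma(\mathcal C)w$ contains a non-zero vector on which $E$ acts by $\varepsilon$.
\end{lemma}
{\bf Proof.} Let $\mathfrak h$ be the Lie algebra of $H$. Let $\mathfrak h_j$ be the set of its elements with entries in $\p^j$, and put $H_j=H\cap M_j$. The trace form is non-degenerate on $\mathfrak h$. For $\xi\in\mathfrak h$ we write $|\xi|=\max_{X\in\mathfrak h_0}|\tr(\xi X)|$.

Let $\xi\neq0$. Its diagonal entries vanish, so some off-diagonal entry is non-zero. Over an algebraic closure, the monomial matrices in $\SO(T)$ move this entry to any off-diagonal position. Hence no off-diagonal entry of $h\xi h^{-1}$ vanishes identically in $h\in\SO(T)$. The group $\SO(T)$ is connected and its $F$-points are Zariski dense. So there is an $h\in H$ for which all off-diagonal entries of $\xi'=h\xi h^{-1}$ are non-zero. Then $a\xi'a^{-1}\neq\xi'$ for all $a\in E\setminus\{\pm1\}$. Since $\{\xi:|\xi|=1\}$ is compact, we find a finite set $\Sigma\subset H$ and an integer $c\geq0$ such that, for every $\xi$, some $h\in\Sigma$ gives
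\begin{equation}\label{separation-eq}
 |a\xi'a^{-1}-\xi'|\geq q^{-c}|\xi|\qquad\text{for all }a\in E\setminus\{\pm1\}.
\end{equation}
Choose $d\geq0$ with $h^{-1}\mathfrak h_dh\subset\mathfrak h_0$ for all $h\in\Sigma$. Choose $j_0>c+d$ so large that, for all $j\geq j_0$, the exponential map takes $\mathfrak h_{j-c-d}$ bijectively onto $H_{j-c-d}$ and induces a group isomorphism
$$
 \mathfrak h_{j-c-d}/\mathfrak h_{j+1}\cong H_{j-c-d}/H_{j+1}.
$$
The characters of this group have the form $\psi^\xi(\exp X)=\psi(\tr(\xi X))$. For $i\geq j-c-d$, such a character is trivial on $H_i$ if and only if $|\xi|\leq q^i$. We put $H^\circ=H_{j_0}$ and $\mathcal C=E\Sigma H_1$.

Given $w$, there is a $j\geq j_0$ such that $w$ is fixed by $H_{j+1}$ but not by $H_j$. Decompose $w$ into eigenvectors for $H_{j-c-d}$. One non-zero component $w_1$ has a character $\psi^\xi$ with $|\xi|>q^j$. Take $h\in\Sigma$ as in (\ref{separation-eq}), and let $w_2=\sigma(h)w_1$. For $a\in E$, the group $H_{j-c}$ acts on $\sigma(a)w_2$ by $\psi^{a\xi'a^{-1}}$. By (\ref{separation-eq}), this character of $H_{j-c}$ differs from $\psi^{\xi'}$ unless $a=\pm1$. Therefore the $\psi^{\xi'}$-component of
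$$
 \sum_{a\in E}\varepsilon(a)\sigma(a)w_2
$$
is $2w_2\neq0$. This sum is the required vector.\qed

\begin{proposition}\label{criterion-prop}
 Let $n\geq3$. Fix a non-degenerate isotropic $T$ and an element $y\in H_T^+$. Let $\chi$ be compatible with $\pi$, let $s\geq a(\chi)$, and let $v\in V$ be fixed by $K(s)$. If $\sigma_T(y)v_T\neq v_T$, then $m(\pi,\chi)=O(s)$. In particular, if $H_T^+$ acts non-trivially on $V_T$, then $\pi$ has Siegel vectors for every compatible character.
\end{proposition}
{\bf Proof.} After translating by a fixed element of $M$, we may assume that $T$ is diagonal. Write $y$ as a finite product of elements $x_i^{-1}y_ix_i$ with $x_i\in H_T$ and $y_i\in H^\circ$. For some $i$, the vector $w=\sigma_T(x_i)v_T$ is not fixed by $H^\circ$. By (\ref{compatible-eq}), Lemma \ref{frame-lemma} applies with $\varepsilon=\chi\circ\det$. The resulting eigenvector is the image in $V_T$ of a linear combination of translates of $v$ by elements of the compact set $\mathcal Cx_i$. This combination is fixed by $K(s+O(1))$, and Lemma \ref{skew-lemma} completes the proof.\qed

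\subsection{Tempered representations}
Assume now that $\pi$ is tempered, with invariant inner product $\langle\,,\rangle$. Let $v$ be fixed by $K(r)$. By \cite[Theorem 2]{CHH}, we have $|\langle\pi(g)v,v\rangle|\leq[K:K(r)]\,\|v\|^2\,\Xi(g)$, where $\Xi$ is Harish-Chandra's function. Combining this with the standard estimate for $\Xi$ (see \cite[Lemme II.1.1]{Wa2}), we get
\begin{equation}\label{decay-eq}
 |\langle\pi(g)v,v\rangle|\leq q^{O(r)}\,\|v\|^2\,q^{-(n-\frac12)l_1-(n-1)l_2}
\end{equation}
for $g\in K\diag(\varpi^{l_1},\ldots,\varpi^{l_n})K$ with $l_1\geq\ldots\geq l_n\geq0$. Here $q^{l_1}=\|g\|$.

Our first lemma is a quantitative form of the fact that tempered representations have maximal rank in the sense of Howe \cite{Ho2}.

\begin{lemma}\label{rank-lemma}
 Let $\pi$ be tempered, and let $v\neq0$ be fixed by $K(r)$. Then there is a non-degenerate $T$ with $v_T\neq0$ and $\|T\|,\|T^{-1}\|\leq q^{O(r)}$.
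\end{lemma}
{\bf Proof.} We have $v_T=0$ outside $\mathcal B=\{T:\|2T\|\leq q^r\}$. For $j\geq1$ and a primitive $x\in\OF^n$, put
$$
 \Omega_x=\{T\in\mathcal B:\ \|2Tx\|\leq q^{-j}\}.
$$
This set depends only on the line spanned by $x$ modulo $\p^{j+r}$. So there are at most $nq^{(n-1)(j+r)}$ different sets $\Omega_x$. For $T\in\Omega_x$, the character $\psi_T$ is trivial on the compact group of all $u_z=u(x\,^tz+z\,^tx)$ with $z\in\p^{-j}\OF^n$. Hence $\|e_{\Omega_x}v\|^2$ is at most the average of $\langle\pi(u_z)v,v\rangle$ over this group. Since $\|u_z\|\geq\max(1,\|2z\|)$, the bound (\ref{decay-eq}) gives
$$
 \|e_{\Omega_x}v\|^2\leq q^{O(r)}\|v\|^2\,q^{-nj}\sum_{i=0}^jq^{ni}q^{-(n-\frac12)i}
 \leq q^{O(r)}\|v\|^2\,q^{-(n-\frac12)j}.
$$
The sum over the different $\Omega_x$ is at most $q^{O(r)-j/2}\|v\|^2$. This is less than $\|v\|^2$ for a suitable $j=O(r)$. So some $T\in\mathcal B$ with $v_T\neq0$ lies in no $\Omega_x$. Such a $T$ is invertible, and $\|(2T)^{-1}\|\leq q^j$.\qed

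For $n\geq3$, every non-degenerate isotropic matrix is equivalent to a matrix $T$ of the following shape, and the element $y$ below lies in $H_T^+$:
\begin{equation}\label{hyperbolic-eq}
 T=\begin{bmatrix}&&1\\&T_0\\1\end{bmatrix},\qquad y=\diag(\varpi^2,1_{n-2},\varpi^{-2}).
\end{equation}
The next lemma is related to M\oe glin's theorem \cite{Mo} that the maximal orbits in the wave front set of a tempered representation of a classical group have anisotropic centralizers. No maximality is assumed here.

\begin{lemma}\label{nofixed-lemma}
 Let $\pi$ be tempered, let $n\geq3$, and let $T$ and $y$ be as in (\ref{hyperbolic-eq}). Then $\sigma_T(y)$ fixes no non-zero vector of $V_T$.
\end{lemma}
{\bf Proof.} Suppose that $w\neq0$ is fixed. Choose $v$ as in (\ref{flat-eq}), and note that $H_T\cap M_c$ fixes $w$. Let $z=y^l$ with $l\geq1$.

We claim that every $h\in H_T\cap M_czM_c$ fixes $w$. Let $Q^+$, $Q^0$ and $Q^-$ be the upper unipotent, diagonal and lower unipotent block subgroups of $M$ of type $(1,n-2,1)$. Conjugation by $z$ contracts $Q^+$, and conjugation by $z^{-1}$ contracts $Q^-$. So the Iwahori factorization of $M_c$ gives $h=g^+zg^0g^-$ with $g^*\in Q^*\cap M_c$. The involution $g\mapsto T^{-1}\,^tg^{-1}T$ preserves each $Q^*$ and fixes $h$ and $z$. Since the factorization is unique, it fixes each $g^*$. Thus $g^*\in H_T\cap M_c$, and the claim follows.

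Put $\Omega=T[M_c]$. The vectors $v$ and $\pi(z)v$ are supported in $\Omega$ and $\Omega[z^{-1}]$, respectively. Let $T'=T[g]$, with $g\in M_c$, be a point of $\Omega'=\Omega\cap\Omega[z^{-1}]$. Then $gz=hg'$ with $h\in H_T$ and $g'\in M_c$. By (\ref{transport-eq}) and the claim,
$$
 g\cdot(\pi(z)v)_{T'}=(\pi(hg')v)_T=\sigma_T(h)w=w=g\cdot v_{T'}.
$$
So $v$ and $\pi(z)v$ agree on $\Omega'$, and $\langle\pi(z)v,v\rangle=\|e_{\Omega'}v\|^2$.

Now $\Omega'$ contains $T[J]$, where $J=M_c\cap zM_cz^{-1}$ has index $q^{(4n-4)l}$ in $M_c$. The set $\Omega$ is covered by this many $M_c$-translates of $T[J]$. The projections of $v$ to these translates all have the same norm, since $M_c$ fixes $v$. Therefore
$$
 \langle\pi(z)v,v\rangle\geq q^{-(4n-4)l}\|v\|^2.
$$
On the other hand, (\ref{decay-eq}) applies to $z$ with $l_1=l_2=2l$. It bounds the left side by a constant times $q^{-(4n-3)l}$. For large $l$ this is a contradiction.\qed

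We can now prove the first of our two local theorems.

\begin{theorem}\label{tempered-thm}
 Let $n\geq5$. There is a constant $C$, depending only on $n$ and $F$, with the following property. Let $\pi$ be an irreducible, tempered representation of $\Sp_{2n}(F)$, and let $\chi$ be a character of $\OF^\times$. Then $\pi$ has a Siegel vector of character $\chi$ if and only if $\pi(-1)=\chi(-1)^n$. In this case
 $$
  m(\pi,\chi)\leq Cr
 $$
 for every $r\geq a(\chi)$ such that $\pi$ has a non-zero vector fixed by $K(r)$.
\end{theorem}
{\bf Proof.} Assume that $\chi$ is compatible with $\pi$. There are finitely many equivalence classes of non-degenerate matrices in $S$, and all are isotropic. Fix representatives $T_1,T_2,\ldots$ of the shape (\ref{hyperbolic-eq}).

Let $v\neq0$ be fixed by $K(r)$, and take $T$ as in Lemma \ref{rank-lemma}. Under $\GL_n(\OF)$, the matrix $T$ is equivalent to an orthogonal sum of blocks $\varpi^aB$, with $B$ unimodular and $|a|=O(r)$. Rescaling the blocks by even powers of $\varpi$ brings this sum into a fixed compact set of non-degenerate matrices. Since $M$-orbits are open, it follows that $T=T_i[g]$ for some $i$ and some $g$ with $\|g\|,\|g^{-1}\|\leq q^{O(r)}$. The vector $\pi(g)v$ is fixed by $K(s)$ for some $s$ with $r\leq s=O(r)$, and its image in $V_{T_i}$ is non-zero. Now apply Lemma \ref{nofixed-lemma} and Proposition \ref{criterion-prop}.\qed

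\subsection{The level of a generic representation}
For generic representations we obtain an essentially optimal level, by working with characters of congruence subgroups in place of Fourier coefficients. By a \emph{conjugate} of $\pi$ we mean its composition with conjugation by an element of $\GSp_{2n}(F)$. Let $r(\pi)$ be the least $r\geq1$ such that some conjugate of $\pi$ has a non-zero vector fixed by $K(r)$.

\begin{theorem}\label{generic-thm}
 Let $q$ be odd and $n\geq1$. Let $\pi$ be an irreducible, generic representation of $\Sp_{2n}(F)$, and let $\chi$ be compatible with $\pi$. Then $m(\pi,\chi)\leq2\max(r(\pi),a(\chi))+3$. If $\chi$ is trivial on $1+\p$, then
 $$
  2r(\pi)-1\leq m(\pi,\chi)\leq2r(\pi)+3.
 $$
\end{theorem}
{\bf Proof.} Conjugation by $\diag(\varpi^{-s}1_n,1_n)$ takes $\GL_n(\OF)K(s)$ to $\Gamma_0(\p^{2s})$ and does not change the block $A$. If $a(\chi)=1$, a Siegel vector of level $m$ is therefore fixed by a conjugate of $K(\lceil m/2\rceil)$. This gives the lower bound.

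Put $r=\max(r(\pi),a(\chi))$. Modulo $G$ and scalars, each element of $\GSp_{2n}(F)$ has the form $\diag(\lambda1_n,1_n)$ with $\lambda\in\OF^\times\cup\varpi^{-1}\OF^\times$. Such an element conjugates $\Gamma_0(\p^m)$ to a group containing $\Gamma_0(\p^{m+1})$. For the upper bound it is thus enough to find, in some conjugate of $\pi$, a non-zero vector fixed by $K(r+1)$ on which $\GL_n(\OF)$ acts by $\chi\circ\det$. We do this in four steps.

{\bf Step 1.} We average a Whittaker functional, as in \cite{Ro}. Let $U_0$ be the unipotent radical of the standard Borel subgroup, with simple root coordinates $u_\alpha$. Let $B^-$ be the opposite Borel subgroup. We may assume that $V^{K(r)}\neq0$. By the Iwasawa decomposition, some Whittaker functional $\Lambda$ is non-zero on a vector $v\in V^{K(r)}$. Its character is $\theta(u)=\psi(\sum a_\alpha u_\alpha)$, where necessarily $0\neq a_\alpha\in\p^{-r}$.

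Choose a diagonal $t\in\GSp_{2n}(F)$ with $\alpha(t)=\varpi^{-r-1}a_\alpha^{-1}$ for all simple roots $\alpha$, and put $K'=tK(r+1)t^{-1}$. We have $K'=(K'\cap U_0)(K'\cap B^-)$. The character $\theta$ is trivial on the first factor. The second factor lies in $K(r)$, since $|\alpha(t)|>1$. So averaging $v$ over $K'$ does not change $\Lambda(v)$. Neither does a further average against $\theta^{-1}$ over $tU_0(\OF)t^{-1}$. After replacing $\pi$ by its conjugate under $t$, we obtain a non-zero vector in $V^{K(r+1)}$ on which $U_0(\OF)$ acts by $\psi(\varpi^{-r-1}\sum u_\alpha)$.

{\bf Step 2.} Let $\mathfrak g=\mathfrak{sp}_{2n}(\FF)$, whose trace form is non-degenerate. We identify $K(j)/K(j+1)$ with $\mathfrak g$ via $1+\varpi^jX\mapsto X$. Then
$$
 V^{K(r+1)}=\bigoplus_{\xi\in\mathfrak g}V(\xi),
$$
where $K(r)$ acts on $V(\xi)$ by $X\mapsto\psi(\varpi^{-1}\tr(\xi X))$. We have $\pi(g)V(\xi)=V(g\xi g^{-1})$ for $g\in K$. By Step 1, $V(\xi)\neq0$ for some $\xi$ that is the sum of an element of the Borel subalgebra and of non-zero vectors in all the negative simple root spaces. In a suitably ordered basis, $\xi$ has non-zero entries along the subdiagonal and zeros below it. So $\xi$ has a cyclic vector $x\in\FF^{2n}$.

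Moreover, $\xi$ is nilpotent. Otherwise its character would be an unrefined minimal $K$-type of depth $r$. By \cite[Theorem 5.2]{MP}, every unrefined minimal $K$-type in $\pi$ has the same depth as $\pi$. But this depth is at most $r-1$, since a conjugate of $\pi$ has vectors fixed by $K(r)$.

{\bf Step 3.} For the symplectic form we have $\langle x,\xi^{2i}x\rangle=\pm\langle\xi^ix,\xi^ix\rangle=0$. Hence the vectors $\xi^{2i}x$ and the vectors $\xi^{2i+1}x$ span complementary Lagrangian subspaces, each of which $\xi$ maps into the other. Conjugating by $K$, we may assume that these are the two standard Lagrangians. Then $\xi$ is orthogonal to the subalgebra $\mathfrak m\cong\mathfrak{gl}_n(\FF)$ of block diagonal elements of $\mathfrak g$.

A block diagonal matrix commuting with $\xi$ is a polynomial in $\xi$. Applying it to $x$ shows that the polynomial can be taken even, so the matrix is self-adjoint for the symplectic form. If it lies in $\mathfrak g$, it is therefore zero. If it lies in $\Sp_{2n}(\FF)$, its square is $1$, and it equals $\pm1$ because $\FF[\xi]$ is a local ring of odd characteristic. We conclude:
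\begin{enumerate}
 \item[(a)] The centralizer of $\xi$ in $\GL_n(\FF)$ is $\{\pm1\}$.
 \item[(b)] The map $X\mapsto[\xi,X]$ is injective on $\mathfrak m$. Hence each linear form on $\mathfrak m$ can be written as $X\mapsto\tr(\xi[X,Y])$ with $Y\in\mathfrak g$.
\end{enumerate}

{\bf Step 4.} We show, for $j=r,r-1,\ldots,1$, that $V(\xi)$ contains a non-zero vector on which $M_j$ acts by $\chi\circ\det$. For $j=r$ this holds because $\xi$ is orthogonal to $\mathfrak m$ and $a(\chi)\leq r$. Let $1\leq j<r$, and assume the statement for $j+1$. The $(M_{j+1},\chi\circ\det)$-eigenspace in $V(\xi)$ is stable under $M_j$, and $M_j/M_{j+1}\cong\mathfrak m$ is abelian. So this eigenspace contains a vector $w\neq0$ such that
$$
 \pi(g)w=\chi(\det g)\,\psi(\varpi^{-1}\beta(X))\,w\qquad\text{for }g\in M_j\text{ with image }X\in\mathfrak m,
$$
where $\beta$ is a linear form. By (b), there is a $Y\in\mathfrak g$ with $\tr(\xi[X,Y])=-\beta(X)$ for all $X\in\mathfrak m$. Let $y\in K(r-j)$ have image $Y$. The commutator $g^{-1}y^{-1}gy$ lies in $K(r)$ and has image $[X,Y]$. It follows that $M_j$ acts on $\pi(y)w\in V(\xi)$ by $\chi\circ\det$. This completes the induction.

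Let $w\in V(\xi)$ be the vector obtained for $j=1$, and consider
$$
 \sum_{g\in\GL_n(\OF)/M_1}\chi(\det g)^{-1}\pi(g)w.
$$
By (a) and (\ref{compatible-eq}), its component in $V(\xi)$ is $2w\neq0$. It is fixed by $K(r+1)$, and $\GL_n(\OF)$ acts on it by $\chi\circ\det$.\qed

\subsection{Exceptions in small degree}
Theorem \ref{tempered-thm} fails for $n=3$ and $n=4$, because anisotropic forms exist in these dimensions.

\begin{proposition}\label{small-prop}
 Let $q$ be odd.
 \begin{enumerate}
  \item[i)] The group $\Sp_8(F)$ has an irreducible, supercuspidal representation with trivial central character that has no Siegel vector for any $\chi$ with $\chi(-1)=1$.
  \item[ii)] If $q\geq5$, then $\Sp_6(F)$ has an irreducible, supercuspidal representation with trivial central character that has no Siegel vector for any $\chi$.
 \end{enumerate}
\end{proposition}
{\bf Proof.} Let $D=D_0\perp\varpi D_0$ be the anisotropic quadratic space of dimension four, where $D_0$ is the norm form of the unramified quadratic extension. For an irreducible representation $\sigma$ of the compact group $\OO(D)$, let $\Theta_n(\sigma)$ be the space of Schwartz functions $f:D^n\to\sigma$ with $f(hx)=\sigma(h)f(x)$. The group $\Sp_{2n}(F)$ acts on it by the Weil representation, and $g\in\GL_n(\OF)$ sends $f(x)$ to $f(xg)$. The space $\Theta_n(\sigma)$ is non-zero if and only if the stabilizer of some $x\in D^n$ fixes a non-zero vector of $\sigma$. For the least such $n$ it is irreducible and supercuspidal; see \cite[Chap.\ 3, IV.4]{MVW}. Its central character is given by $\sigma(-1)$.

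Let $n$ be this least index, and suppose that $f$ is a Siegel vector of character $\chi$, with $f(x)\neq0$. The components $x_1,\ldots,x_n$ of $x$ are linearly independent, by the minimality of $n$. Using $\GL_n(\OF)$, we may assume that they are orthogonal. Then
\begin{equation}\label{signs-eq}
 \text{the reflections in the $x_i$ act on $f(x)$ by $\chi(-1)$, and those in vectors of $x^\perp$ fix $f(x)$.}
\end{equation}

i) For $\sigma=\det$ the least index is $4$, and (\ref{signs-eq}) forces $\chi(-1)=-1$.

ii) Reduction on the two Jordan components of the maximal lattice gives a surjection $\OO(D)\to\Delta\times\Delta$, where $\Delta$ is dihedral of order $2(q+1)$. Call a non-zero vector even or odd according to the valuation of its norm. The reflection in an even vector maps to a reflection in the first factor. The reflection in an odd vector maps to a reflection in the second factor. The four reflections in an orthogonal basis have product $-1$. So such a basis has two even and two odd vectors, and the product of the two even reflections maps to $(-1,1)$.

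Since $q\geq5$, the group $\Delta$ has a two-dimensional irreducible representation $\tau$ with $\tau(-1)=1$. Let $\sigma=\tau\boxtimes\det$. An even reflection fixes a non-zero vector of $\sigma$, so $\Theta_3(\sigma)\neq0$. For a plane $W\subset D$, the group $\OO(W)$ fixes no non-zero vector. Indeed, either it contains an odd reflection, which acts by $-1$, or it maps onto the first factor $\Delta$. So the least index is $3$.

Complete $x_1,x_2,x_3$ to an orthogonal basis. By (\ref{signs-eq}), the eigenvalue $-1$ occurs zero or three times among the eigenvalues of the four reflections on $f(x)$. But the two odd reflections act by $-1$, and the two even ones have equal eigenvalues. So $-1$ occurs two or four times, a contradiction.\qed

\section{An application: cusp forms for $\Gamma_0(N)$}\label{global-sec}
We now work over $\Q$, write $\A_f$ for the finite adeles, and regard $G=\Sp_{2n}$ as an algebraic group. We assume throughout that $n\geq5$.

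\subsection{Siegel modular forms and their Fourier coefficients}
Let $\mathcal S_k$ be the union over all $N$ of the spaces $S_k(\Gamma(N))$ of holomorphic cusp forms of degree $n$ and integral weight $k$. By strong approximation, the action $\gamma\Phi=\Phi|_k\gamma^{-1}$ of $G(\Q)$ extends to a smooth action of $G(\A_f)$ with the same invariant subspaces. The space $\mathcal S_k$ is a direct sum of irreducible, unitary representations $\pi=\otimes_p\pi_p$. Let
$$
 \mathcal S_k^0=\sum_{N,\,\chi}\ \sum_{\gamma\in G(\Q)}S_k(\Gamma_0(N),\chi)\big|_k\gamma.
$$
A Dirichlet character amounts to a family of characters $\chi_p$ of $\Z_p^\times$, almost all trivial. Hence an irreducible $\pi\subset\mathcal S_k$ lies in $\mathcal S_k^0$ if and only if every $\pi_p$ has a Siegel vector.

Each $\Phi\in\mathcal S_k$ has a Fourier expansion $\sum_Ta(T,\Phi)e^{2\pi i\,\tr(TZ)}$ over the positive definite rational matrices $T$. We choose the characters $\psi_p$ so that their product is $e^{-2\pi ix}$ for $x\in\Q$. Then $a(T,\cdot\,)$, as a linear form in the $p$-component, factors through the space $V_T$ attached to $\pi_p$. The function
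$$
 c_{T,\Phi}(h)=a(T,h\Phi),\qquad h\in\SO(T)(\A_f),
$$
is left invariant under $\SO(T)(\Q)$ and right invariant under an open subgroup. We view Dirichlet characters $\omega$ with $\omega^2=1$ as characters $\prod\omega_\ell$ of $\A_f^\times/\Q_{>0}$.

\subsection{Passing from one prime to all primes}
We say that $\pi_p$ is of \emph{abelian type} if $H_T^+$ acts trivially on $V_T$ for every non-degenerate $T$ over $\Q_p$. By Proposition \ref{criterion-prop}, any other $\pi_p$ has Siegel vectors for all compatible characters. The following lemma is an analogue of Howe's theorem \cite{Ho1} that the rank of an automorphic representation is the same at all places.

\begin{lemma}\label{rigidity-lemma}
 Let $\pi\subset\mathcal S_k$ be irreducible, and assume that $\pi_p$ is of abelian type for one prime $p$.
 \begin{enumerate}
  \item[i)] For $\Phi\in\pi$, each $c_{T,\Phi}$ is a finite linear combination of functions $\omega\circ\sn$ with $\omega^2=1$.
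  \item[ii)] The representation $\pi_\ell$ is of abelian type for every prime $\ell$.
 \end{enumerate}
\end{lemma}
{\bf Proof.} i) By hypothesis, $c_{T,\Phi}$ is invariant under the image of $\Spin(T)(\Q_p)$. This group is non-compact, so $\Spin(T)(\Q)\,\Spin(T)(\Q_p)$ is dense in $\Spin(T)(\A_f)$ by strong approximation \cite[Theorem 7.12]{PR}. Thus $c_{T,\Phi}$ is constant on the image of $\Spin(T)(\A_f)$, which is the kernel of the spinor norm. Applying this to the translates of $\Phi$, we see that $c_{T,\Phi}$ factors through $\sn$. The spinor norm maps $\SO(T)(\A_f)$ onto $\A_f^\times$ and $\SO(T)(\Q)$ onto $\Q_{>0}$, both modulo squares; see \cite[91:6, 92:5, 101:8]{OM}. So $c_{T,\Phi}$ comes from a locally constant function on the compact group $\A_f^\times/\Q_{>0}\A_f^{\times2}$, and i) follows.

ii) Suppose that $w=\sigma_T(h)w'-w'$ is non-zero, where $T$ is non-degenerate over $\Q_\ell$ and $h\in H_T^+$. Choose $v\in\pi_\ell$ as in (\ref{flat-eq}). By (\ref{transport-eq}), every non-zero $v_{T'}$ has the form $\sigma_{T'}(h')w''-w''$ with $h'\in H_{T'}^+$. For rational $T'$, the linear form $a(T',\cdot\,)$ is invariant under $H_{T'}^+$, by i). Hence all Fourier coefficients of $v\otimes v'$ vanish, for any $v'\in\otimes_{\ell'\neq\ell}\pi_{\ell'}$. This is impossible, since $v\neq0$.\qed

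\begin{theorem}\label{oneprime-thm}
 Let $n\geq5$, and let $\pi\subset\mathcal S_k$ be irreducible and tempered at one prime. Then every $\pi_p$ has Siegel vectors for all compatible characters. Consequently, if $\chi$ is a Dirichlet character with $\pi_p(-1)=\chi_p(-1)^n$ for all $p$, then $\pi$ contains a non-zero element of $S_k(\Gamma_0(N),\chi)$ for some $N$.
\end{theorem}
{\bf Proof.} By Lemmas \ref{rank-lemma} and \ref{nofixed-lemma}, a tempered representation is not of abelian type. By Lemma \ref{rigidity-lemma}, no $\pi_p$ is of abelian type. Now use Proposition \ref{criterion-prop}.\qed

{\bf Remark:} Suppose that $\pi$ contains a non-zero form for $\Gamma(N)$ with $N$ odd, and that $\pi_p$ is generic for all $p|N$. Then Theorem \ref{generic-thm} gives the explicit level $N^2\prod_{p|N}p^3$, for every $\chi$ modulo $N$ satisfying the same sign conditions. This holds in every degree.

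\subsection{The span of the forms for $\Gamma_0(N)$}
To remove the temperedness hypothesis we descend to elliptic modular forms. Fix a positive definite rational matrix $T_1$ of size $n-1$ and a vector $b\in\Q^{n-1}$. For $d\in\Q_{>0}$ and $\Phi\in\mathcal S_k$, put
\begin{equation}\label{component-eq}
 T(d)=\mat{T_1}{T_1b}{^tbT_1}{T_1[b]+d},\qquad
 f(z)=\sum_{d>0}a(T(d),\Phi)\,e^{2\pi idz}.
\end{equation}
The function $f$ is a component in the theta decomposition of the Fourier--Jacobi coefficient of $\Phi$ of index $T_1$. It is therefore an elliptic cusp form of weight $k-\frac{n-1}2$ for some congruence subgroup; see \cite{Sh} and \cite{Zi}. We call the forms $f$ the \emph{elliptic components} of $\Phi$. Every positive definite rational $T$ has the form $T(d)$ for some $T_1$, $b$ and $d$. So a non-zero $\Phi$ has a non-zero elliptic component.

We call an elliptic cusp form of integral weight \emph{dihedral} if it is a linear combination of $\GL_2^+(\Q)$-translates of newforms that have a self-twist by a non-trivial quadratic character. In half-integral weight we need the following consequence of Waldspurger's description of the cuspidal spectrum \cite{Wa1}. Let $\rho$ be an irreducible, genuine, cuspidal representation of the double cover of $\SL_2$ over $\Q$, generated by a holomorphic form of weight at least $5/2$. Then every unramified component of $\rho$ at an odd prime is an irreducible principal series. Indeed, $\rho$ does not come from unary theta series. So its Shimura lift is cuspidal, and no local component of $\rho$ is an even Weil representation.

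\begin{theorem}\label{global-thm}
 \begin{enumerate}
  \item[i)] Let $n\geq6$ be even and $k>n/2+1$. Then $\mathcal S_k^0$ is the space of all $\Phi\in\mathcal S_k$ that are fixed by $-1\in G(\Q_p)$ for every prime $p$.
  \item[ii)] Let $n\geq5$ be odd, and let $\pi\subset\mathcal S_k$ be irreducible. Then either $\pi\subset\mathcal S_k^0$, or every elliptic component of every form in $\pi$ is dihedral.
 \end{enumerate}
\end{theorem}
{\bf Proof.} For even $n$, each $-1\in G(\Q_p)$ acts trivially on $\mathcal S_k^0$, by (\ref{compatible-eq}). Now let $n$ have either parity, and let $\pi\not\subset\mathcal S_k^0$ be irreducible. If $n$ is even, assume that all $\pi_p$ have trivial central character. Some $\pi_p$ has no Siegel vector, although it has compatible characters. So $\pi_p$ is of abelian type, and Lemma \ref{rigidity-lemma} applies.

For non-degenerate $T$ over $\Q_p$, the group $\SO(T)(\Q_p)$ fixes no non-zero vector of $V_T$. To see this we may take $T$ diagonal. If there were such a vector, then $H_T$ would act on some non-zero vector by $1$ or by $\det$. Lemma \ref{skew-lemma} would then produce a Siegel vector, with $\chi(-1)=1$ or $\chi(-1)=-1$ respectively. It follows that the average of $c_{T,\Phi}$ over the finite group $\SO(T)(\Q_p)/H_T^+$ is zero, for all rational $T>0$ and all $\Phi\in\pi$. Hence the trivial character $\omega$ does not occur in the expansion of Lemma \ref{rigidity-lemma} i).

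Let $f\neq0$ be an elliptic component of some $\Phi\in\pi$, as in (\ref{component-eq}). Choose a multiple $N$ of $4$ such that $\Phi$ and $f$ are modular for the principal congruence subgroups of level $N$, and such that $T_1\in\GL_{n-1}(\Z_\ell)$ and $b\in\Z_\ell^{n-1}$ for all $\ell\nmid N$. For these $\ell$, the matrix $T(d)$ is $\GL_n(\Z_\ell)$-equivalent to $\diag(u_1,\ldots,u_{n-1},d)$ with units $u_i$. So the spinor norms of $\SO(T(d))\cap\GL_n(\Z_\ell)$ include $\Z_\ell^\times$ and $d$. The function $c_{T(d),\Phi}$ is right invariant under this group, and its value at $1$ is $a(T(d),\Phi)$. Let $\mathcal X$ be the finite set of non-trivial quadratic characters unramified outside $N$. We have shown:
\begin{equation}\label{lacunary-eq}
 \text{if $a(T(d),\Phi)\neq0$, then some $\omega\in\mathcal X$ satisfies $\omega_\ell(d)=1$ for all $\ell\nmid N$.}
\end{equation}

Regard $f$ as an automorphic form on $\SL_2$ or on its double cover. Write it as a finite sum of non-zero vectors lying in independent irreducible cuspidal representations. Let $\rho$ be one of these, and let $f_\rho$ be the corresponding summand, which is spherical at all $\ell\nmid N$. We claim:
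\begin{equation}\label{claim-eq}
 \begin{array}{l}
 \text{there is an $\omega\in\mathcal X$ such that, for every $\ell\nmid N$ with $\omega_\ell\neq1$,}\\
 \text{the representation $\rho_\ell$ is not an irreducible principal series.}
 \end{array}
\end{equation}
If not, we can choose a finite set $\mathcal P$ of primes $\ell\nmid N$ such that $\rho_\ell$ is an irreducible principal series for all $\ell\in\mathcal P$, and such that each $\omega\in\mathcal X$ is non-trivial at some $\ell\in\mathcal P$. We use the formalism of Sect.\ \ref{fourier-sec} with $n=1$, which applies equally to the double cover. A principal series has a non-zero twisted Jacquet module for every $d\in\Q_\ell^\times$, in particular for $d=\ell$. For $\ell\in\mathcal P$, the spherical vector $v$ generates $\rho_\ell$. By the Iwasawa decomposition, $v_d\neq0$ for some $d\in\ell\,\Q_\ell^{\times2}$. So there is a compact open set $\Omega_\ell$ of elements of odd valuation with $e_{\Omega_\ell}v\neq0$.

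The operator $\prod_{\ell\in\mathcal P}e_{\Omega_\ell}$ does not annihilate $f_\rho$, and hence it does not annihilate $f$. Its effect on $f$ is to keep the terms with $d\in\Omega_\ell$ for all $\ell\in\mathcal P$. So $a(T(d),\Phi)\neq0$ for some $d$ that has odd valuation at every $\ell\in\mathcal P$. This contradicts (\ref{lacunary-eq}), and (\ref{claim-eq}) is proved.

i) Here $f$ has half-integral weight at least $5/2$. Each $\omega\in\mathcal X$ is non-trivial at infinitely many primes, so (\ref{claim-eq}) contradicts the result of Waldspurger quoted above. Hence no such $\pi$ exists.

ii) Here $f$ has integral weight, and $f(Nz)$ is modular for $\Gamma_1(N^2)$. Decompose it according to newforms. Let $\tau$ be the representation of $\GL_2$ attached to one of the newforms that occur; it is unramified outside $N$. We may take $\rho$ to be a constituent of the restriction of $\tau$ to $\SL_2$. Let $\omega$ be as in (\ref{claim-eq}). If $\ell\nmid N$ and $\omega_\ell\neq1$, then the unramified principal series $\tau_\ell$ is reducible on $\SL_2(\Q_\ell)$, which means that $\tau_\ell\cong\tau_\ell\otimes\omega_\ell$. The same isomorphism holds trivially if $\omega_\ell=1$. By strong multiplicity one, $\tau\cong\tau\otimes\omega$. Hence $f$ is dihedral.\qed

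\subsection{The boundary weight}
It remains to show that the condition on $k$ in Theorem \ref{global-thm} i) is needed.

\begin{proposition}\label{sharp-prop}
 Let $n\geq6$ be even and $k=n/2+1$. There is a non-zero invariant subspace $\Theta\subset\mathcal S_k$ on which every $-1\in G(\Q_p)$ acts trivially, and such that $\Theta\cap\mathcal S_k^0=0$.
\end{proposition}
{\bf Proof.} Let $W$ be the $n$-dimensional rational quadratic space $\langle1,\ldots,1,2,5,10\rangle$. Let $\omega$ be the quadratic character attached to $\Q(\sqrt2)$, so that $\omega_5$ is unramified and non-trivial. Then
$$
 \eta(h)=\omega(\sn(h))\,\det(h_\infty)\det(h_3)
$$
is an automorphic character of $\OO(W)$ with $\eta_\infty=\det$. Let $\Theta$ be the space of theta lifts of $\eta$ to $G$, where the archimedean Schwartz function is $\det(x)$ times the Gaussian, and the Schwartz function $\varphi$ on $W(\A_f)^n$ is arbitrary. These lifts are holomorphic of weight $n/2+1$. The $T$-th Fourier coefficient vanishes unless $T$ is the Gram matrix of a basis $x$ of $W$. In that case it is a non-zero constant times
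\begin{equation}\label{theta-eq}
 \int\limits_{\OO(W)(\A_f)}\varphi(h^{-1}x)\,\eta(h)\,dh.
\end{equation}
So $\Theta$ is a non-zero invariant subspace of $\mathcal S_k$. Since $n$ is even, $-1\in G(\Q_p)$ acts on it by $\eta_p(-1)=\omega_p(100)=1$.

If $\Theta\cap\mathcal S_k^0\neq0$, then $\GL_n(\Z_5)$ acts on some non-zero $\Phi\in\Theta$ by a character $\chi\circ\det$. Choose $T$ with $a(T,\Phi)\neq0$, and a basis $x_1,\ldots,x_n$ of $\Z_5^n$ that is orthogonal for $T$. The reflection in $x_i$ lies in $H_T\cap\GL_n(\Z_5)$. It multiplies $a(T,\Phi)$ by $\chi(-1)$, and by (\ref{theta-eq}) it also multiplies it by $\omega_5(T[x_i])$. Hence the valuations of the $T[x_i]$ all have the same parity. So $W\otimes\Q_5$ is similar to a unimodular form, and its anisotropic kernel has dimension at most two. But $-1$ is a square in $\Q_5$ and $n-4$ is even, so this kernel is the anisotropic space $\langle1,2,5,10\rangle$. This contradiction completes the proof.\qed

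\begin{thebibliography}{MVW}\small
\bibitem[AK]{AK} A.~N.~Andrianov and V.~L.~Kalinin, \emph{On the analytic properties of standard zeta functions of Siegel modular forms}, Math.\ USSR-Sb.\ {\bf 35} (1979).
\bibitem[BZ]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math.\ Surveys {\bf 31} (1976).
\bibitem[BS]{BS} S.~B\"ocherer and C.-G.~Schmidt, \emph{$p$-adic measures attached to Siegel modular forms}, Ann.\ Inst.\ Fourier {\bf 50} (2000).
\bibitem[Ca]{Ca} W.~Casselman, \emph{On some results of Atkin and Lehner}, Math.\ Ann.\ {\bf 201} (1973).
\bibitem[Co1]{Co1} J.~Cohen, \emph{Siegel $\p^2$ vectors for representations of $\GSp(4)$}, arXiv:2407.15772.
\bibitem[Co2]{Co2} J.~Cohen, \emph{Siegel vectors for nongeneric depth zero supercuspidals of $\GSp(4)$}, arXiv:2411.04973.
\bibitem[CHH]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J.\ Reine Angew.\ Math.\ {\bf 387} (1988).
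\bibitem[Ho1]{Ho1} R.~Howe, \emph{Automorphic forms of low rank}, in: Lecture Notes in Math.\ {\bf 880}, Springer, 1981.
\bibitem[Ho2]{Ho2} R.~Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in: Harmonic Analysis and Group Representations, Liguori, 1982.
\bibitem[LR]{LR} J.~Lansky and A.~Raghuram, \emph{Conductors and newforms for $\SL(2)$}, Pacific J.\ Math.\ {\bf 231} (2007).
\bibitem[Mo]{Mo} C.~M\oe glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer.\ J.\ Math.\ {\bf 118} (1996).
\bibitem[MVW]{MVW} C.~M\oe glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math.\ {\bf 1291}, Springer, 1987.
\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent.\ Math.\ {\bf 116} (1994).
\bibitem[OM]{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
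\bibitem[PS]{PS} A.~Pitale and R.~Schmidt, \emph{Integral representation for $L$-functions for $\GSp_4\times\GL_2$, II}, arXiv preprint, 2009.
\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.
\bibitem[RS]{RS} B.~Roberts and R.~Schmidt, \emph{Local Newforms for $\GSp(4)$}, Lecture Notes in Math.\ {\bf 1918}, Springer, 2007.
\bibitem[Ro]{Ro} F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in: Lecture Notes in Math.\ {\bf 466}, Springer, 1975.
\bibitem[RSY]{RSY} M.~Roy, R.~Schmidt and S.~Yi, \emph{Dimension formulas for Siegel modular forms of level $4$}, arXiv:2207.02747.
\bibitem[Sc]{Sc} R.~Schmidt, \emph{Iwahori-spherical representations of $\GSp(4)$ and Siegel modular forms of degree $2$ with square-free level}, J.\ Math.\ Soc.\ Japan {\bf 57} (2005).
\bibitem[Sh]{Sh} G.~Shimura, \emph{On certain reciprocity-laws for theta functions and modular forms}, Acta Math.\ {\bf 141} (1978).
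\bibitem[Wa1]{Wa1} J.-L.~Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math.\ {\bf 3} (1991).
\bibitem[Wa2]{Wa2} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J.\ Inst.\ Math.\ Jussieu {\bf 2} (2003).
\bibitem[Zi]{Zi} C.~Ziegler, \emph{Jacobi forms of higher degree}, Abh.\ Math.\ Sem.\ Univ.\ Hamburg {\bf 59} (1989).
\end{thebibliography}

\end{document}
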